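\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Pee}{\mathscr{P}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Ophol}{\operatorname{Hol}^{\circ}}
\newcommand{\Cocom}{\operatorname{Cocom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}[1]{_{(#1)}}

\title{An Exchange Identity and Topological Invariance\\ in the Kitaev Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

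\begin{abstract}
We give a short proof of Szlach\'anyi's theorem that the states created by ribbon operators from a partial vacuum are invariant under proper ribbon-homotopy. The proof covers the Kitaev model of every finite-dimensional C$^*$-Hopf algebra $H$ on every oriented closed polyhedral map. Pushing a ribbon across a vertex and pushing it across a face each take one application of the same identity, a rewriting of the defining relation of the double $\D(H)$. The Drinfeld element, the holonomy around an edge and the central curves, on which the original proof rests, are not needed.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 16T05; 81T25; 05E99
\end{abstract}

\section{Introduction}

In Kitaev's quantum double model \cite{Kitaev}, pairs of anyons are created by operators supported on ribbons. The model is topological in the sense that the resulting state does not change when the ribbon is deformed through a region without excitations. For finite groups this property goes back to \cite{Kitaev} and is worked out in \cite{BMD,CM}. The model was extended to finite-dimensional C$^*$-Hopf algebras in \cite{BMCA}. Its ribbon operators and their relations with the vertex and face operators are studied in \cite{CM,JKT,YCC} and, as holonomies, in \cite{Meusburger}. Deformation invariance for arbitrary such Hopf algebras and arbitrary oriented closed polyhedral maps is the main theorem of Szlach\'anyi's paper \cite[Theorem~9.2]{Sz}. We know of no other proof in this generality.

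A ribbon-homotopy is a sequence of local moves, and the difficulty lies in two of them, the $\kappa$-move across a vertex and the $\lambda$-move across a face. In \cite{Sz} they are treated in four stages. The edge algebra is identified with $\D(H)^*$ carrying a braided product (Lemma~6.3). This is used to express the holonomy around an edge through the Drinfeld element $u$ (Proposition~6.5). Conjugates of that loop are shown to have the same central holonomy (Lemma~6.7). Finally, two computations with the coproduct of $\D(H)^*$ produce further factors $u^{-1}$ and $S_\D(u)$, which are cancelled against the edge loop with the help of $S_\D(u)=u$ (Proposition~9.1).

We show that these factors need never appear. If the holonomy is allowed to act on $\D(H)\ot\Hil$, where $\Hil$ is the state space, then the expressions for both moves contain the left-hand side of
\[
S(y\sw2)\,\xi_k\ot S(x_k)\,y\sw1=\xi_k\,S(y\sw1)\ot y\sw2\,S(x_k).
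\]
Here $y\in H$, and $\{x_k\}$, $\{\xi_k\}$ are dual bases. After one use of this identity the unwanted terms cancel, by the antipode axiom and, at a vertex, by the invariance and cyclicity of the Haar integral. This replaces all four stages.

The definitions, and the reduction of the theorem to local moves by means of properness, are Szlach\'anyi's. We keep that reduction and include its proof. Writing holonomies as operator-valued matrices is also an old device, familiar from combinatorial quantization \cite{AGS,BR} and from the ribbon multiplets of finite groups \cite{BHNV}. The identity itself is a form of the $R$-matrix relation $R\Delta=\Delta^{\mathrm{op}}R$. Its role is suggested by string-nets \cite{BK,Kirillov}, where a strand labelled by the Drinfeld center slides past a vertex by naturality of its half-braiding. What we add is the direct proof of Proposition~\ref{pro:moves}. No result of the papers just mentioned is used, apart from standard facts on Hopf algebras stated in Section~\ref{sec:model}.

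In Section~\ref{sec:model} we prove the exchange identity and recall the model. Section~\ref{sec:ribbons} contains the definitions of ribbons and their homotopies, and Section~\ref{sec:hol} that of holonomy. In Section~\ref{sec:ground} we compute the local moves and deduce topological invariance, Theorem~\ref{thm:main}.

\section{The double and the model}\label{sec:model}

Let $H$ be a finite-dimensional Hopf algebra with $S^2=\id$, so that $S(h\sw2)h\sw1=\eps(h)1$. We assume that $H$ has a cocommutative Haar integral, i.e., an element $i$ such that
\[
hi=ih=\eps(h)i\quad(h\in H),\qquad \eps(i)=1,\qquad i\sw1\ot i\sw2=i\sw2\ot i\sw1,
\]
and that $H^*$ has such an element $\iota$, too. Every finite-dimensional C$^*$-Hopf algebra has these properties \cite{BMCA,VD}, and the star operation will play no role. The iterated coproducts of a cocommutative element are cyclically invariant. This and the invariance of $i$ give, respectively,
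\begin{gather}
S(i\sw1)i\sw4\ot i\sw2\ot i\sw3=S(i\sw2)i\sw1\ot i\sw3\ot i\sw4=1\ot i\sw1\ot i\sw2,\label{cyclic}\\
i\sw1S(h)\ot i\sw2=i\sw1S(h\sw3)\ot i\sw2S(h\sw2)h\sw1=i\sw1\ot i\sw2h.\label{slide}
\end{gather}
We fix dual bases $\{x_k\}$ of $H$ and $\{\xi_k\}$ of $H^*$ and sum over repeated indices. Then
\begin{equation}\label{bases}
\xi_k\xi_l\ot x_k\ot x_l=\xi_k\ot\Delta(x_k),\qquad x_kx_l\ot\xi_k\ot\xi_l=x_k\ot\Delta(\xi_k).
\end{equation}
In particular, if $p$ is an algebra map on $H$ and $q$ is one on $H^*$, then
\begin{equation}\label{inverse}
\bigl(\xi_k\ot p(x_k)\bigr)^{-1}=\xi_k\ot p(S(x_k)),\qquad
\bigl(x_k\ot q(\xi_k)\bigr)^{-1}=x_k\ot q(S(\xi_k)).
\end{equation}

The Drinfeld double $\D=\D(H)$ is a Hopf algebra on $H^*\ot H$, see \cite[Chapter~IX]{Kassel}. It contains $H^*$ and $H$ as subalgebras, $\psi\ot g$ is the product $\psi g$, and
\begin{equation}\label{double}
g\psi=\psi\sw1(S(g\sw3))\,\psi\sw3(g\sw1)\;\psi\sw2\,g\sw2,\qquad g\in H,\quad \psi\in H^*.
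\end{equation}
Its antipode $S_\D$ is an algebra antiautomorphism which restricts to $S$ on $H$ and on $H^*$. The coproduct of $\D^*$ is the transpose of the product of $\D$. So the set $\Cocom\D^*$ of cocommutative elements consists of the traces on $\D$.

\begin{lem}[exchange identity]\label{lem:exchange}
For every $y\in H$ we have, in $\D\ot H$,
\begin{equation}\label{exchange}
S(y\sw2)\,\xi_k\ot S(x_k)\,y\sw1=\xi_k\,S(y\sw1)\ot y\sw2\,S(x_k).
\end{equation}
\end{lem}

\begin{proof}
Relation \eqref{double} says that $g\xi_k\ot x_k=\xi_kg\sw2\ot S(g\sw3)x_kg\sw1$. Replacing $g$ by $S(g)$ and applying $S$ to the second factor, we get
\[
S(g)\xi_k\ot S(x_k)=\xi_kS(g\sw2)\ot g\sw3S(x_k)S(g\sw1).
\]
Hence the left-hand side of \eqref{exchange} is $\xi_kS(y\sw3)\ot y\sw4S(x_k)S(y\sw2)y\sw1$, and $S(y\sw2)y\sw1$ cancels.
\end{proof}

An \emph{oriented closed polyhedral map} $\Sigma$ is presented by a set $\Arr$ of arrows and two permutations $T_0$, $T_2$ of it, subject to three conditions \cite[Definition~2.1]{Sz}:
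\begin{itemize}\itemsep=0pt
\item the orbits of $T_0$ and of $T_2$ are finite and have at least two elements;
\item $T_1:=T_0T_2$ is an involution;
\item an orbit of $T_0$ and an orbit of $T_2$ share at most one arrow.
\end{itemize}
The orbits $\Ou_0(a)$, $\Ou_1(a)$, $\Ou_2(a)$ of $a$ under $T_0$, $T_1$, $T_2$ are the vertex, the edge and the face of $a$. We write $\bar a=T_1a$, so that $T_2a=T_0^{-1}\bar a$ and $T_2\bar a=T_0^{-1}a$. If $\bar a$ belonged to $\Ou_0(a)$ or to $\Ou_2(a)$, then $T_2a$ or $T_0^{-1}a$, respectively, would be a second element of $\Ou_0(a)\cap\Ou_2(a)$. Therefore $\bar a\ne a$, and the arrows of one vertex, or of one face, lie on distinct edges.

The algebra of the model is the tensor product $\M=\bigotimes_e\M_e$ of one copy of $\End H$ for each edge $e=\{a,\bar a\}$. It comes with algebra maps $P_a,P_{\bar a}\colon H\to\M_e$ and $Q_a,Q_{\bar a}\colon H^*\to\M_e$,
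\begin{equation}\label{PQ}
\begin{aligned}
P_a(h)y&=hy,\qquad& Q_a(\varphi)y&=y\sw1\,\varphi(y\sw2),\\
P_{\bar a}(h)y&=yS(h),\qquad& Q_{\bar a}(\varphi)y&=\varphi(S(y\sw1))\,y\sw2.
\end{aligned}
\end{equation}
By associativity $P_a(H)$ commutes with $P_{\bar a}(H)$, and by coassociativity $Q_a(H^*)$ commutes with $Q_{\bar a}(H^*)$. Conjugation by $S$ interchanges the two rows of \eqref{PQ}, so it is immaterial which arrow of the edge is called $a$.

Let $\Hil$ be any left $\M$-module. In \cite{Sz} the map is finite and $\Hil=\bigotimes_eH$. Since $\M_e$ is a full matrix algebra, for any given arrow $a$ we can write
\begin{equation}\label{split}
\Hil=H\ot N,
\end{equation}
where the operators of $a$ and $\bar a$ act on $H$ by \eqref{PQ} and all other edges act on $N$.

With $m=|\Ou_0(a)|$ and $n=|\Ou_2(a)|$, the Gauss' law and flux operators are
\begin{align*}
G_a(h)&=P_{T_0a}(h\sw1)\cdots P_{T_0^{m-1}a}(h\sw{m-1})\,P_a(h\sw m),\\
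F_a(\varphi)&=Q_a(\varphi\sw1)\,Q_{T_2a}(\varphi\sw2)\cdots Q_{T_2^{n-1}a}(\varphi\sw n).
\end{align*}
Their factors lie on distinct edges, so $G_a$ and $F_a$ are algebra maps. By cyclicity of the integrals, $A_v:=G_a(i)$ depends only on $v=\Ou_0(a)$ and $B_f:=F_a(\iota)$ only on $f=\Ou_2(a)$. For a set $F$ of cells of $\Sigma$, the space of \emph{partial vacua} is
\[
\Pee(F)=\{\Omega\in\Hil\mid A_v\Omega=\Omega=B_f\Omega\ \text{for all vertices $v\in F$ and faces $f\in F$}\}.
\]

\section{Ribbons and homotopy}\label{sec:ribbons}

Ribbons run on the complex $\D(\Sigma)^*$, whose faces are the cells of $\Sigma$. Its vertices are the sites $s(a)$, one for each $a\in\Arr$. Its directed edges, which we call \emph{steps}, are
\[
a_0^+\colon\ s(T_0^{-1}a)\to s(a),\qquad a_2^+\colon\ s(a)\to s(T_2a)
\]
and their reverses $a_0^-$, $a_2^-$. A \emph{curve} (an opcurve in \cite{Sz}) is a sequence of steps, each starting where the previous one ends. The empty curve at a site is allowed. Concatenation is written from left to right, and $\gamma^{-1}$ is $\gamma$ traversed backwards.

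\begin{defi}
A \emph{left ribbon} is a curve all of whose steps have the form $a_0^-$ or $a_2^+$. A \emph{right ribbon} is the inverse of a left ribbon. A curve is \emph{proper} if, whenever $a_t^{\pm}$ and $b_r^{\pm}$ occur in it at two different positions, either $\Ou_1(a)\ne\Ou_1(b)$, or else $b=\bar a$ and $r=t$.
\end{defi}

Subcurves and inverses of proper curves are proper. For an arrow $a$, with $m$ and $n$ as above, consider the arcs
\[
\theta_a=\bigl((T_0a)_0^+,\dots,(T_0^{m-1}a)_0^+\bigr),\qquad
\eta_a=\bigl((T_2a)_2^+,\dots,(T_2^{n-1}a)_2^+\bigr).
\]
They avoid the edge of $a$. The loops around the vertex and the face of $a$, and the corresponding detours, are
\[
\alpha_a=\theta_a\,(a_0^+),\qquad \gamma_a=(a_2^+)\,\eta_a,\qquad
\kappa_a=(\bar a_2^+)\,\theta_a^{-1}\,(a_2^+),\qquad \lambda_a=(\bar a_0^-)\,\eta_a\,(a_0^-).
\]

\begin{defi}[{\cite[Section~8]{Sz}}]\label{def:homotopy}
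An \emph{elementary move} of left ribbons replaces $\gamma\sigma_1\delta$ by $\gamma\sigma_2\delta$, or conversely, where $\sigma_1$, $\sigma_2$ and the \emph{support} of the move are given by a row of the table
\[
\begin{array}{l|ccc}
\text{move}&\sigma_1&\sigma_2&\text{support}\\ \hline
\text{vertex}&\alpha_a^{-1}&\text{empty}&\{\Ou_0(a)\}\\
\text{face}&\gamma_a&\text{empty}&\{\Ou_2(a)\}\\
\kappa&\kappa_a&(\bar a_0^-)&\{\Ou_0(a),\Ou_1(a)\}\\
\lambda&\lambda_a&(\bar a_2^+)&\{\Ou_2(a),\Ou_1(a)\}
\end{array}
\]
The elementary moves of right ribbons are obtained by inverting all the curves. A \emph{ribbon-homotopy} is a finite sequence of ribbons in which consecutive members differ by an elementary move. Its support is the union of the supports of these moves. A \emph{free} ribbon-homotopy of closed ribbons may also contain \emph{circular moves} $\gamma\delta\mapsto\delta\gamma$, which have empty support. A (free) ribbon-homotopy is \emph{proper} if all its members are proper.
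\end{defi}

\section{Holonomy}\label{sec:hol}

Define elements of the algebra $\D\ot\M$ by
\[
U_a=\xi_k\ot P_a(x_k),\qquad V_a=x_k\ot Q_a(\xi_k).
\]
They are invertible by \eqref{inverse}. Put $W_{a_0^\pm}=U_a^{\pm1}$ and $W_{a_2^\pm}=V_a^{\pm1}$. For a curve $\gamma=(d_1,\dots,d_r)$ let
\[
W_\gamma=W_{d_1}\cdots W_{d_r},\qquad \Ophol_\gamma(\Phi)=(\Phi\ot\id)(W_\gamma),\quad\Phi\in\D^*.
\]
This is the opholonomy of \cite[Section~6]{Sz}. Indeed, for $\Phi=h\ot\varphi\in H\ot H^*=\D^*$ the steps $a_0^+$, $a_0^-$, $a_2^+$, $a_2^-$ give
\[
\varphi(1)P_a(h),\qquad\varphi(1)P_a(S(h)),\qquad\eps(h)Q_a(\varphi),\qquad\eps(h)Q_a(S(\varphi)),
\]
and the product of $\D\ot\M$ is the convolution product of maps $\D^*\to\M$.

We let $\D\ot\M$ act on $\D\ot\Hil$, with $\D$ acting on itself by left multiplication. Then
\begin{equation}\label{state}
\Ophol_\gamma(\Phi)\Omega=(\Phi\ot\id)\bigl(W_\gamma(1\ot\Omega)\bigr),
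\end{equation}
so the single vector $W_\gamma(1\ot\Omega)$ contains all the states created along $\gamma$ from $\Omega$. Properness enters only through the next lemma.

\begin{lem}\label{lem:proper}
Let $\rho=\sigma\delta$ be a proper curve.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] There is a linear map $L_\delta$ of $\D\ot\Hil$, depending only on $\delta$, such that $W_\rho(1\ot\Omega)=L_\delta\bigl(W_\sigma(1\ot\Omega)\bigr)$ for all $\Omega\in\Hil$.
\item[$(ii)$] If $\rho$ is closed and $\Psi\in\Cocom\D^*$, then $\Ophol_{\sigma\delta}(\Psi)=\Ophol_{\delta\sigma}(\Psi)$.
\item[$(iii)$] $W_{\rho^{-1}}=(S_\D\ot\id)(W_\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Two steps of a proper curve lie on different edges, or involve $P_a$ and $P_{\bar a}$, or involve $Q_a$ and $Q_{\bar a}$. In each case their operators commute. So, suppressing sums, we can write $W_\sigma=X\ot M$ and $W_\delta=Y\ot M'$ with every $M$ commuting with every $M'$. Thus
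\[
W_{\sigma\delta}=XY\ot M'M.
\]
For (i) take $L_\delta(Z\ot\Lambda)=ZY\ot M'\Lambda$. For (ii) note that $W_{\delta\sigma}=YX\ot M'M$ and $\Psi$ is a trace. Finally,
\[
(S_\D\ot\id)(W_{\sigma\delta})=S_\D(Y)S_\D(X)\ot M'M=(S_\D\ot\id)(W_\delta)\,(S_\D\ot\id)(W_\sigma).
\]
This reduces (iii) to a single step, where it follows from \eqref{inverse} and $S(\xi_k)\ot x_k=\xi_k\ot S(x_k)$.
\end{proof}

\section{Ground states}\label{sec:ground}

\begin{pro}\label{pro:moves}
Let $\sigma_1$, $\sigma_2$ and the support $F$ be taken from a row of the table in Definition~$\ref{def:homotopy}$. Then $W_{\sigma_1}(1\ot\Omega)=W_{\sigma_2}(1\ot\Omega)$ for all $\Omega\in\Pee(F)$.
\end{pro}

\begin{proof}
Let $v=\Ou_0(a)$ and $f=\Ou_2(a)$.

\medskip\noindent\textbf{Vertex and face moves.}
By \eqref{bases}, $W_{\alpha_a}=\xi_k\ot G_a(x_k)$ and $W_{\gamma_a}=x_k\ot F_a(\xi_k)$. If $A_v\Omega=\Omega$, then $G_a(h)\Omega=G_a(hi)\Omega=\eps(h)\Omega$. So $W_{\alpha_a}$ fixes $1\ot\Omega$, and so does its inverse. In the same way $W_{\gamma_a}$ fixes $1\ot\Omega$ if $B_f\Omega=\Omega$.

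\medskip
For the other two moves we split off the edge of $a$ as in \eqref{split}. The space $N$ is a module over $H$ and a module over $H^*$ via
\[
h\cdot\omega=P_{T_0a}(h\sw1)\cdots P_{T_0^{m-1}a}(h\sw{m-1})\,\omega,\qquad
\varphi\cdot\omega=Q_{T_2a}(\varphi\sw1)\cdots Q_{T_2^{n-1}a}(\varphi\sw{n-1})\,\omega.
\]
By \eqref{bases}, \eqref{inverse} and \eqref{PQ}, the images of $X\ot y\ot\omega\in\D\ot H\ot N$ under the operators we need are
\begin{align*}
V_a&\colon\ y\sw2X\ot y\sw1\ot\omega,&
U_a^{-1}&\colon\ \xi_kX\ot S(x_k)y\ot\omega,\\
V_{\bar a}&\colon\ S(y\sw1)X\ot y\sw2\ot\omega,&
U_{\bar a}^{-1}&\colon\ \xi_kX\ot yx_k\ot\omega,\\
V_a^{-1}&\colon\ S(y\sw2)X\ot y\sw1\ot\omega,&
W_{\theta_a}^{-1}&\colon\ \xi_kX\ot y\ot S(x_k)\cdot\omega,\\
&&W_{\eta_a}&\colon\ x_jX\ot y\ot\xi_j\cdot\omega.
\end{align*}

\noindent\textbf{The $\kappa$-move.}
By \eqref{slide}, $A_v(y\ot\omega)=i\sw2y\ot i\sw1\cdot\omega=i\sw2\ot i\sw1S(y)\cdot\omega$. Hence a vector $\Omega=A_v\Omega$ has the form $\Omega=i\sw2\ot i\sw1\cdot\omega$ for some $\omega\in N$. Applying $W_{\kappa_a}=V_{\bar a}W_{\theta_a}^{-1}V_a$, we obtain
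\begin{align*}
W_{\kappa_a}(1\ot\Omega)
&=S(i\sw2)\,\xi_k\,i\sw4\ot i\sw3\ot S(x_k)i\sw1\cdot\omega\\
&=\xi_k\,S(i\sw1)\,i\sw4\ot i\sw3\ot i\sw2S(x_k)\cdot\omega&&\text{by \eqref{exchange}}\\
&=\xi_k\ot i\sw2\ot i\sw1S(x_k)\cdot\omega&&\text{by \eqref{cyclic}}\\
&=\xi_k\ot i\sw2x_k\ot i\sw1\cdot\omega=U_{\bar a}^{-1}(1\ot\Omega)&&\text{by \eqref{slide}}.
\end{align*}

\noindent\textbf{The $\lambda$-move.}
Let $B_f\Omega=\Omega$ and write $\Omega=y\ot\omega$, suppressing the sum. Since $W_{\gamma_a}=V_aW_{\eta_a}$ fixes $1\ot\Omega$, the operators $W_{\eta_a}$ and $V_a^{-1}$ agree on this vector:
\begin{equation}\label{flat}
x_j\ot y\ot\xi_j\cdot\omega=S(y\sw2)\ot y\sw1\ot\omega.
\end{equation}
Applying $W_{\lambda_a}=U_{\bar a}^{-1}W_{\eta_a}U_a^{-1}$, we obtain
\begin{align*}
W_{\lambda_a}(1\ot\Omega)
&=\xi_l\,x_j\,\xi_k\ot S(x_k)\,y\,x_l\ot\xi_j\cdot\omega\\
&=\xi_l\,S(y\sw2)\,\xi_k\ot S(x_k)\,y\sw1\,x_l\ot\omega&&\text{by \eqref{flat}}\\
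&=\xi_l\,\xi_k\,S(y\sw1)\ot y\sw2\,S(x_k)\,x_l\ot\omega&&\text{by \eqref{exchange}}\\
&=S(y\sw1)\ot y\sw2\ot\omega=V_{\bar a}(1\ot\Omega).
\end{align*}
The last line holds because $\xi_l\xi_k\ot S(x_k)x_l=\eps\ot1$, by \eqref{bases} and $S(h\sw2)h\sw1=\eps(h)1$.
\end{proof}

\begin{thm}[topological invariance]\label{thm:main}
Let $\Sigma$ be an oriented closed polyhedral map and let $H$ be as in Section~$\ref{sec:model}$, for instance any finite-dimensional $C^*$-Hopf algebra. Let $\rho_1$, $\rho_2$ be proper ribbons, both left or both right, let $F$ be a set of cells of $\Sigma$, and let $\Omega\in\Pee(F)$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $\rho_1$ and $\rho_2$ are joined by a proper ribbon-homotopy with support $F$, then
\[
\Ophol_{\rho_1}(\Phi)\Omega=\Ophol_{\rho_2}(\Phi)\Omega\qquad\text{for all }\Phi\in\D(H)^*.
\]
\item[$(ii)$] If $\rho_1$ and $\rho_2$ are closed and joined by a proper free ribbon-homotopy with support $F$, then
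\[
\Ophol_{\rho_1}(\Psi)\Omega=\Ophol_{\rho_2}(\Psi)\Omega\qquad\text{for all }\Psi\in\Cocom\D(H)^*.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) By \eqref{state} we have to show that $W_{\rho_1}(1\ot\Omega)=W_{\rho_2}(1\ot\Omega)$. It is enough to consider one elementary move between proper ribbons, with support contained in $F$. For left ribbons write $\rho_t=\gamma\sigma_t\delta$, $t=1,2$. Both $\sigma_t\delta$ are proper, so Lemma~\ref{lem:proper}\,(i) gives
\[
W_{\rho_t}(1\ot\Omega)=W_\gamma\,L_\delta\bigl(W_{\sigma_t}(1\ot\Omega)\bigr).
\]
By Proposition~\ref{pro:moves} this does not depend on $t$. For right ribbons, apply the result just proved to the left ribbons $\rho_t^{-1}$, then apply $S_\D\ot\id$ and use Lemma~\ref{lem:proper}\,(iii).

(ii) The vector $\Ophol_\rho(\Psi)\Omega$ is preserved by elementary moves according to (i), and by circular moves according to Lemma~\ref{lem:proper}\,(ii).
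\end{proof}

Taking $H$ to be a C$^*$-Hopf algebra, $\Sigma$ finite and connected, and $\Hil=\bigotimes_eH$, we recover \cite[Theorem~9.2]{Sz}. The proof works unchanged for infinite maps, with $\M$ the algebraic tensor product, in every representation of $\M$.

\end{document}
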